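\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[H\"older transfer of stability]{H\"older transfer of stability from the local to the fractional anisotropic Calder\'on problem with exterior measurements}
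\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For Lipschitz anisotropic coefficients $a$, we prove that the exterior Dirichlet-to-Neumann map of $(-\nabla\cdot a\nabla)^s$ on an arbitrary open set determines the classical Dirichlet-to-Neumann map with H\"older stability. The best previous modulus, due to Baers and R\"uland, is double logarithmic. For bounded measurable coefficients we obtain the modulus $\exp(-c|\log\eps|^{1/2})$. It follows that isotropic coefficients are determined with a single logarithm instead of three, and we show that this is optimal up to the exponent. We also prove logarithmic stability, up to diffeomorphisms, for anisotropic coefficients near the identity.
\end{abstract}

\maketitle

\section{Introduction}

This article determines how much stability is lost when the classical Calder\'on problem is recovered from the fractional one. Covi, Ghosh, R\"uland and Uhlmann \cite{CGRU23} showed that the fractional exterior data determine the local boundary data. Baers and R\"uland \cite{BR26} quantified this with a loss of two logarithms, and left open whether such a loss is necessary. We show that neither logarithm is needed.

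\subsection{Set-up}

Throughout, $n\ge2$ and $s\in(0,1)$. The sets $\Omega,\Omega_1,W\subset\R^n$ are non-empty, open, bounded and Lipschitz. We assume that $\Omega_e:=\R^n\setminus\overline\Omega$ is connected, that $\Omega\Subset\Omega_1$ and that $W\Subset\Omega_e$. The coefficient $a:\R^n\to\R^{n\times n}_{\rm sym}$ is measurable and uniformly elliptic, and $L_a=-\nabla\cdot a\nabla$ is the self-adjoint operator on $L^2(\R^n)$ with form domain $H^1(\R^n)$.

The data of the \emph{classical Calder\'on problem} are given by
\[
\Lambda^a_{1,\Omega_1}:H^{\frac12}(\partial\Omega_1)\to H^{-\frac12}(\partial\Omega_1),\qquad v|_{\partial\Omega_1}\mapsto \nu\cdot a\nabla v|_{\partial\Omega_1},
\]
where $v\in H^1(\Omega_1)$ solves $\nabla\cdot a\nabla v=0$ in $\Omega_1$. Those of the \emph{fractional Calder\'on problem} are given by
\[
\Lambda^a_s:\widetilde H^s(W)\to H^{-s}(W),\qquad f\mapsto (L_a^su^f)|_W,
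\]
where $u^f\in f+\widetilde H^s(\Omega)$ solves $L_a^su^f=0$ in $\Omega$. Here $\widetilde H^s(U)$ is the closure of $C_c^\infty(U)$ in $H^s(\R^n)$. We compare two coefficients $a_1,a_2$ for which
\begin{equation}\label{eq:eps}
\|\Lambda_s^{a_1}-\Lambda_s^{a_2}\|_{\widetilde H^s(W)\to H^{-s}(W)}\le\eps,\qquad 0<\eps\le\tfrac12 .
\end{equation}

\subsection{Main results}

We use the following a priori conditions, with parameters $\theta\in(0,1)$ and $M>0$.

\medskip
\textbf{Assumption (H1):} $\theta\le a\le\theta^{-1}$ as bilinear forms.

\textbf{Assumption (H2):} $a=\Id$ in $\Omega_e$.

\textbf{Assumption (H3):} $a$ is Lipschitz continuous on $\R^n$ with constant at most $M$.
\medskip

Theorems 1.1 and 1.2 of \cite{BR26} bound the difference of the local maps by $C(\log|\log\eps|)^{-1/\mu}$ for some $\mu>0$. They concern $n\ge3$ and $C^2$ coefficients satisfying (H1), (H2) and a lower Ricci bound. In addition, the coefficients must either agree near $\partial\Omega$, or be isotropic and bounded in $C^2$. Our main result is the following.

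\begin{thm}\label{thm:holder}
Let $a_1,a_2$ satisfy (H1)--(H3) and \eqref{eq:eps}. Then
\[
\|\Lambda^{a_1}_{1,\Omega_1}-\Lambda^{a_2}_{1,\Omega_1}\|_{H^{\frac12}(\partial\Omega_1)\to H^{-\frac12}(\partial\Omega_1)}\le C\eps^{\alpha},
\]
where $C>0$ and $\alpha\in(0,1)$ depend only on $n,s,\Omega,\Omega_1,W,\theta$ and $M$.
\end{thm}

Without any regularity, the modulus is still better than every power of $1/|\log\eps|$.

\begin{thm}\label{thm:rough}
Let $a_1,a_2$ satisfy (H1), (H2) and \eqref{eq:eps}. Then
\[
\|\Lambda^{a_1}_{1,\Omega_1}-\Lambda^{a_2}_{1,\Omega_1}\|_{H^{\frac12}(\partial\Omega_1)\to H^{-\frac12}(\partial\Omega_1)}\le C\exp\big(-c|\log\eps|^{1/2}\big),
\]
where $C,c>0$ depend only on $n,s,\Omega,\Omega_1,W$ and $\theta$.
\end{thm}

Both theorems apply to every pair of coefficients considered in \cite{BR26}. The constants in \cite[Theorem 1.1]{BR26} do not involve the Lipschitz norm in the interior of $\Omega$, whereas those of Theorem \ref{thm:holder} do. Theorem \ref{thm:rough} is uniform over that whole class. We do not know whether its exponent $\frac12$ is sharp.

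For isotropic coefficients, the three logarithms of \cite[Corollary 1.3]{BR26} are reduced to one.

\begin{cor}\label{cor:iso}
Let $a_j=\gamma_j\Id$ satisfy (H1), (H2) and \eqref{eq:eps}, and let $\beta\in(0,1)$. Assume that $\|\gamma_j\|_{C^{1,\beta}(\R^n)}\le M$ if $n\ge3$, and that $\|\gamma_j\|_{C^{0,\beta}(\R^n)}\le M$ if $n=2$. Then
\[
\|\gamma_1-\gamma_2\|_{L^\infty(\R^n)}\le C|\log\eps|^{-\sigma},
\]
where $C,\sigma>0$ depend only on $n,s,\Omega,W,\theta,\beta$ and $M$.
\end{cor}

The remaining logarithm cannot be removed, whatever finite smoothness is assumed.

\begin{thm}\label{thm:sharp}
Let $\ell\ge1$ be an integer. There is $c>0$ such that for all small $\delta>0$ there are $\gamma_1,\gamma_2\in1+C_c^\infty(\Omega)$ with $\|\gamma_j-1\|_{C^\ell}\le\frac12$, $\|\gamma_1-\gamma_2\|_{L^\infty}=\delta$ and
\[
\|\Lambda_s^{\gamma_1\Id}-\Lambda_s^{\gamma_2\Id}\|_{\widetilde H^s(W)\to H^{-s}(W)}\le\exp\big(-c\,\delta^{-\frac{n}{\ell(2n+1)}}\big).
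\]
\end{thm}

Finally, the method gives stability for anisotropic coefficients without any input from the local Calder\'on problem. Fix a closed ball $\cM$ whose interior contains $\overline\Omega$, and let $d_j$ be the distance function of the Riemannian metric $a_j^{-1}$ on $\R^n$.

\begin{thm}\label{thm:aniso}
Let $a_1,a_2$ be smooth and satisfy (H1), (H2), \eqref{eq:eps} and $\|a_j\|_{C^2(\R^n)}\le M$.
\begin{enumerate}
\item[(i)] For all $x,z\in\partial\cM$ we have $|d_1(x,z)-d_2(x,z)|\le C|\log\eps|^{-1/2}$.
\item[(ii)] For every $\sigma\in(0,\frac12)$ there are $k\in\N$ and $\delta_0>0$ such that, if $\|a_j^{-1}-\Id\|_{C^k(\cM)}\le\delta_0$ for $j=1,2$, then
\[
\|a_2^{-1}-\Psi_*(a_1^{-1})\|_{C^2(\cM)}\le C|\log\eps|^{-\sigma}
\]
for some diffeomorphism $\Psi$ of $\cM$ fixing $\partial\cM$.
\end{enumerate}
The constants $C$ depend only on $n,s,\Omega,W,\cM,\theta,M$ and, in (ii), on $\sigma$.
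\end{thm}

\subsection{Main ideas and outline of the argument}

Let $\cB=-\partial_y^2-\frac{2s+1}{y}\partial_y$ on $(0,\infty)$. A function $U(x,y)$ solves $(L_a+\cB)U=0$ exactly when $y^{2s}U$ solves the Caffarelli--Silvestre extension equation \cite{CS07,ST10}. As in \cite{BR26}, the proof has two ingredients.

The first is \emph{quantitative unique continuation}. We continue $\Lambda_s^{a_1}-\Lambda_s^{a_2}$ to a bilinear form which is harmonic in each of its two variables in $\Omega_e\times\R$, and we propagate smallness in both. This controls
\[
\iint(a_1-a_2)\nabla U_1\cdot\nabla U_2\;y^{2s+1}\,dx\,dy
\]
whenever $U_j$ is supported in $0<y\le Y$ and nearly solves $(L_{a_j}+\cB)U_j=0$ away from a compact subset of $\Omega_e$. The bound is of order $\eps^{c/Y}$, which is H\"older for fixed $Y$.

The second is a \emph{quantitative Runge approximation} at bounded height. Given a solution $v$ of the local equation, we take
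\[
U(x,y)=\sum_{k=0}^Nw_k(x)\,\cB^k\phi(y),\qquad w_0=v,\quad L_aw_k=-w_{k-1}\ \text{ near }\overline\Omega,
\]
with a cut-off $\phi$ at height $y\sim Y$ such that $|\cB^k\phi|\le(CN/Y)^{2k}$. Near $\overline\Omega$ the error is $w_N\cB^{N+1}\phi$. For measurable $a$ we can arrange $\|w_k\|\le C^{k+1}$. This leads to $Y\sim N$ and to Theorem \ref{thm:rough}. For Lipschitz $a$, a spectral inequality lets us extend $v$, at cost $e^{CN}$, to a function without frequencies below $N$. Then $\|w_k\|\le e^{CN}N^{-2k}$, and a \emph{fixed} height $Y$ gives the error $e^{-N}$ at cost $e^{CN}$. This yields Theorem \ref{thm:holder}.

\subsection{Comparison to the earlier reduction}

The reduction in \cite{CGRU23,BR26} integrates the extension over all $y\in(0,\infty)$. In \cite{BR26}, smallness therefore has to be propagated to infinity and up to $\partial\Omega$, which costs one logarithm. The Runge approximation there has exponential cost, which gives the second. Here all propagation takes place at a fixed distance from $\Omega$ and, for Theorem \ref{thm:holder}, at bounded height. The cost of approximation is then a power of the accuracy.

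\subsection{Relation to the literature}

The fractional Calder\'on problem was introduced in \cite{GSU20}. For potentials, logarithmic stability and its optimality were proved in \cite{RS20,RS18,BCR24}. The fractional conductivity equation is a different model, which has a Liouville transform, and its stability is studied in \cite{CRTZ22}. Uniqueness for anisotropic principal parts was proved on closed manifolds in \cite{FGKU25} and for exterior data in \cite{FGKRSU25}. The recent work \cite{FKU26} recovers the resolvent, qualitatively, on closed manifolds in the presence of an unknown potential. To our knowledge, the only earlier stability results for the coefficient inside the fractional power are \cite{BR26} and, with a logarithmic loss on closed manifolds, \cite{BR25}. For the local anisotropic problem, uniqueness for smooth metrics was recently announced in \cite{O26}.

Several of our tools are borrowed. Propagating smallness in both variables of a difference of Green's functions is the method of \cite{AK12} for local partial data. Commuting powers of the Laplacian through the data, and passing to the wave equation, go back to \cite{FGKU25}. The spectral inequality and its use to remove low frequencies come from \cite{LR95,LZ98,JL99}. Series like the one for $U$ are used in the flatness approach to control \cite{MRR14}, and our cut-offs are those of Ehrenpreis, see \cite[Section 1.4]{H90}. Theorem \ref{thm:sharp} follows the entropy method of \cite{M01}. Theorem \ref{thm:aniso} combines resolvent asymptotics in the spirit of \cite{V67} with the boundary rigidity estimate of \cite{SU05}.

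\subsection{Outline of the article}

Section \ref{sec:prel} collects preliminaries. The two ingredients are established in Sections \ref{sec:ucp} and \ref{sec:runge}, and the main results are proved in Section \ref{sec:proofs}. The appendix contains the proof of a standard propagation of smallness lemma.

\section{Preliminaries}\label{sec:prel}

We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and scalar product of real $L^2(\R^n)$. The latter is extended bilinearly to complex functions. For compact $K$, $L^2(K)$ denotes the functions in $L^2(\R^n)$ supported in $K$. The operators $\nabla$ and $\Delta$ act in $x\in\R^n$ only. All coefficients satisfy (H1) and (H2), and we write $L_j=L_{a_j}$, and likewise for other operators. The constants $C,c>0$ may change from line to line. They depend only on $n,s,\theta$, on the sets involved and, where regularity is assumed, on $M$.

\subsection{The fractional Dirichlet-to-Neumann map}

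By (H1) and the Heinz inequality, $\|L_a^{s/2}u\|$ is comparable to $\|(-\Delta)^{s/2}u\|$. The fractional Poincar\'e inequality then shows that for $h\in L^2(\R^n)$ there is a unique $G_ah\in\widetilde H^s(\Omega)$ with
\[
(L_a^{s/2}G_ah,L_a^{s/2}\varphi)=(h,\varphi)\qquad\text{for all }\varphi\in\widetilde H^s(\Omega).
\]
The operator $G_a$ is symmetric on $L^2(\R^n)$, with norm at most $C$. If $f\in C_c^\infty(\Omega_e)$, then $f\in D(L_a)$ and $L_af=-\Delta f$. For $f,g\in C_c^\infty(W)$ we thus have $u^f=f-G_a\one_\Omega L_a^sf$ and
\begin{equation}\label{eq:schur}
\langle\Lambda_s^af,g\rangle=(L_a^sf,g)-(G_a\one_\Omega L_a^sf,\one_\Omega L_a^sg).
\end{equation}

For $\lambda>0$ put $R_a(\lambda)=(L_a+\lambda^2)^{-1}$, and let $c_s=\frac2\pi\sin(\pi s)$. By the spectral theorem,
\begin{align}
L_a^sf&=c_s\int_0^\infty\lambda^{2s-1}\big(f-\lambda^2R_a(\lambda)f\big)\,d\lambda\qquad(f\in D(L_a)),\label{eq:bal}\\
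R_a(\lambda)&=\frac1\lambda\int_0^\infty e^{-\lambda t}\cos(t\sqrt{L_a})\,dt.\label{eq:laplace}
\end{align}
Let $K\subset\Omega_e$ be compact and $d_K=\dist(K,\Omega)$. For $f\in L^2(K)$ we have
\begin{equation}\label{eq:speed}
\cos(t\sqrt{L_a})f=\cos(t\sqrt{-\Delta})f\quad\text{and}\quad\one_\Omega\cos(t\sqrt{L_a})f=0\qquad\text{for }0\le t<d_K.
\end{equation}
Indeed, for smooth $f$ the free wave is supported in $\Omega_e$ for these times. It therefore solves the wave equation for $L_a$, and uniqueness applies. The general case follows by mollification. Inserting \eqref{eq:speed} into \eqref{eq:laplace} gives
\begin{equation}\label{eq:decay}
\|\one_\Omega R_j(\lambda)f\|+\|(R_1(\lambda)-R_2(\lambda))f\|\le3\lambda^{-2}e^{-d_K\lambda}\|f\|,\qquad f\in L^2(K).
\end{equation}

\subsection{The Hankel transform}

Let $dm(y)=y^{2s+1}dy$ on $(0,\infty)$. The operator $\cB$ is symmetric with respect to $m$, and $\cB1=0$. By Poisson's formula for the Bessel function $J_s$,
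\begin{equation}\label{eq:poisson}
\mathcal J(t):=t^{-s}J_s(t)=\int_{-1}^1\cos(\xi t)\,d\nu(\xi),
\end{equation}
where $d\nu(\xi)$ is a constant multiple of $(1-\xi^2)^{s-\frac12}d\xi$. The Hankel transform $\hat\phi(\lambda)=\int_0^\infty\mathcal J(\lambda y)\phi(y)\,dm(y)$ is a unitary involution of $L^2(m)$. For $\phi\in C_c^\infty(0,\infty)$, the function $\hat\phi$ is bounded and rapidly decreasing, and
\begin{equation}\label{eq:hankel}
\widehat{\cB\phi}(\lambda)=\lambda^2\hat\phi(\lambda),\qquad\int_0^\infty\hat\phi\,dm=0.
\end{equation}
The second identity is the inversion formula in the limit $y\to0$.

\subsection{Propagation of smallness}

We use two classical facts.

\textbf{(P1)} (Two constants theorem.) Let $U\subset\C$ be a domain, $I\subset U$ a non-degenerate compact segment and $\mathcal K\subset U$ compact. There is $\alpha\in(0,1)$ such that $\sup_{\mathcal K}|\psi|\le(\sup_I|\psi|)^\alpha(\sup_U|\psi|)^{1-\alpha}$ for all bounded holomorphic $\psi$ on $U$.

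\textbf{(P2)} (\cite[Theorem 5.1]{ARRV09}.) Let $U\subset\R^{n+1}$ be a bounded domain, $U_0\Subset U$ a ball and $\mathcal K\subset U$ compact. Let $H$ solve a divergence form equation in $U$ whose coefficient matrix is symmetric, uniformly elliptic and Lipschitz. Then $\|H\|_{L^2(\mathcal K)}\le C\|H\|_{L^2(U_0)}^\alpha\|H\|_{L^2(U)}^{1-\alpha}$. Here $C$ and $\alpha\in(0,1)$ depend only on the sets and on the ellipticity and Lipschitz constants.

The following consequence is proved in the appendix.

\begin{lem}\label{lem:prop}
Let $O\subset\R^n$ be open and connected, $K\subset O$ compact and $B\Subset O$ a ball. Let $a$ satisfy (H1) and (H3), with $a=\Id$ in $B$. There are a compact set $K'\subset O$ and constants $C>0$, $\alpha\in(0,1)$, depending only on the sets, $\theta$ and $M$, with the following property. If $H$ is even in $y$ and solves $\partial_y^2H+\nabla\cdot a\nabla H=0$ in $O\times\R$, then
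\[
\sup_{|y|\le1}\|H(\cdot,y)\|_{L^2(K)}\le C\|H(\cdot,0)\|_{H^{-1}(B)}^\alpha\|H\|_{L^2(K'\times(-2,2))}^{1-\alpha}.
\]
\end{lem}

\section{Quantitative unique continuation}\label{sec:ucp}

In this section we assume only (H1), (H2) and \eqref{eq:eps}. Let $\mathcal X_Y$ be the space of finite sums of products $w(x)\phi(y)$, where $w\in L^2(\R^n)$, $\phi\in C_c^\infty(0,\infty)$ and $\supp\phi\subset(0,Y]$. We put $|F|_\infty=\sup_y\|F(\cdot,y)\|$. Our goal is the following estimate.

\begin{prop}\label{prop:ucp}
Let $K\subset\Omega_e$ be compact and $Y\ge1$. For $j=1,2$, let $U_j\in\mathcal X_Y$ have its $x$-factors in $D(L_j)$. Suppose that
\[
(L_j+\cB)U_j=F_j+E_j,\qquad|F_j|_\infty\le A,\qquad|E_j|_\infty\le A\eta,
\]
where $F_j,E_j\in\mathcal X_Y$ and the $x$-factors of $F_j$ lie in $L^2(K)$. Then
\[
\Big|\int_0^\infty\!\!\int_{\R^n}(a_1-a_2)\nabla U_1\cdot\nabla U_2\,dx\,dm(y)\Big|\le CY^{12}A^2\big(\eps^{c/Y}+\eta+\eta^2\big),
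\]
with $C,c$ independent of $Y$, $A$ and $\eta$.
\end{prop}

\subsection{Harmonic continuation of the data}

For $f,g\in L^2(\R^n)$ with compact support in $\Omega_e$ and $y,y'\in\R$, we define
\begin{align}
V_j(y)f&=\int_0^\infty\cos(\lambda y)\,\one_\Omega R_j(\lambda)f\,dm(\lambda),\notag\\
T(y,y';f,g)&=\int_0^\infty\cos(\lambda y)\cos(\lambda y')\big((R_1(\lambda)-R_2(\lambda))f,g\big)\,dm(\lambda)\label{eq:T}\\
&\qquad+c_s\sum_{j=1}^2(-1)^{j+1}\big(G_jV_j(y)f,V_j(y')g\big).\notag
\end{align}
By \eqref{eq:decay}, these integrals converge absolutely and may be differentiated in $y$ and $y'$. Moreover,
\begin{equation}\label{eq:Tbound}
T(y,y';f,g)=T(y',y;g,f),\qquad|T(y,y';f,g)|\le C\|f\|\|g\|\quad\text{for }f,g\in L^2(K).
\end{equation}

\begin{lem}\label{lem:T}
Let $K\subset\Omega_e$ be compact.
\begin{enumerate}
\item[(a)] For $f,g\in C_c^\infty(W)$ we have $\langle(\Lambda_s^{a_1}-\Lambda_s^{a_2})f,g\rangle=-c_sT(0,0;f,g)$.
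\item[(b)] Fix $g\in L^2(K)$ and $y'\in\R$. Define $H(\cdot,y)\in L^2_{\rm loc}(\Omega_e)$ by $(H(\cdot,y),f)=T(y,y';f,g)$. Then $H$ is harmonic in $\Omega_e\times\R$ and even in $y$. For compact $K'\subset\Omega_e$ we have $\sup_y\|H(\cdot,y)\|_{L^2(K')}\le C\|g\|$.
\item[(c)] Let $f,g\in L^2(K)$ have norm at most one, and let $\Sigma=\{i\tau:\tau\in\R,\ |\tau|\ge d_K\}$. Then
\begin{equation}\label{eq:split}
T(y,y';f,g)=\tfrac12Z(y+y')+\tfrac12Z(y-y')+c_s\sum_{j=1}^2(-1)^{j+1}\big(G_jV_j(y)f,V_j(y')g\big),
\end{equation}
where $Z$, $V_j(\cdot)f$ and $V_j(\cdot)g$ extend holomorphically to $\C\setminus\Sigma$ and are bounded there by $C\dist(\cdot,\Sigma)^{-2s}$.
\end{enumerate}
\end{lem}

\begin{proof}
By \eqref{eq:bal}, $\one_\Omega L_j^sf=-c_sV_j(0)f$ and $(L_1^s-L_2^s)f=-c_s\int_0^\infty(R_1-R_2)f\,dm$. Inserting this into \eqref{eq:schur} gives (a).

For $f\in C_c^\infty(\Omega_e)$ we have $R_j(\lambda)\Delta f=\lambda^2R_j(\lambda)f-f$. The term $f$ disappears both in $R_1-R_2$ and after multiplication by $\one_\Omega$. Hence $T(y,y';\Delta f,g)=-\partial_y^2T(y,y';f,g)$. So $H$ is harmonic in the sense of distributions, and Weyl's lemma and \eqref{eq:Tbound} give (b).

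For (c), let $Z(y)=\int_0^\infty\cos(\lambda y)((R_1-R_2)f,g)\,dm(\lambda)$, so that \eqref{eq:split} holds. For $t>0$ put
\begin{equation}\label{eq:p}
p(t,y)=\int_0^\infty\lambda^{2s}e^{-\lambda t}\cos(\lambda y)\,d\lambda=\frac{\Gamma(1+2s)}2\big((t+iy)^{-1-2s}+(t-iy)^{-1-2s}\big).
\end{equation}
By \eqref{eq:laplace} and \eqref{eq:speed},
\begin{equation}\label{eq:wave}
Z(y)=\int_{d_K}^\infty p(t,y)h(t)\,dt,\qquad V_j(y)f=\int_{d_K}^\infty p(t,y)\,\one_\Omega\cos(t\sqrt{L_j})f\,dt,
\end{equation}
where $h(t)=((\cos(t\sqrt{L_1})-\cos(t\sqrt{L_2}))f,g)$ satisfies $|h|\le2$. For $t\ge d_K$, the function $p(t,\cdot)$ is holomorphic in $\C\setminus\Sigma$. Since $|t\pm iy|=|y\mp it|$, we also have $\int_{d_K}^\infty|p(t,y)|\,dt\le C\dist(y,\Sigma)^{-2s}$. This proves (c).
\end{proof}

\subsection{Propagation of smallness in both variables}

\begin{lem}\label{lem:small}
Let $K\subset\Omega_e$ be compact. For all $Y\ge1$, $y,y'\in[-Y,Y]$ and $f,g\in L^2(K)$,
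\[
|T(y,y';f,g)|\le CY^4\eps^{c/Y}\|f\|\|g\|.
\]
\end{lem}

\begin{proof}
\textit{Step 1: Bounded heights.} Fix a ball $B\Subset W$. We apply Lemma \ref{lem:prop} twice, with $O=\Omega_e$ and $a=\Id$.

First let $g\in C_c^\infty(B)$, and take $H$ from Lemma \ref{lem:T}(b) with $y'=0$. By Lemma \ref{lem:T}(a) and \eqref{eq:eps}, $\|H(\cdot,0)\|_{H^{-1}(B)}\le C\eps\|g\|_{H^1}$. Therefore
\begin{equation}\label{eq:first}
|T(y,0;f,g)|\le C\eps^\alpha\|f\|\|g\|_{H^1}\qquad\text{for }f\in L^2(K),\ g\in C_c^\infty(B),\ |y|\le1.
\end{equation}
Now fix $f\in L^2(K)$ and $|y|\le1$, and define $H'$ by $(H'(\cdot,y'),g)=T(y,y';f,g)$. By the symmetry in \eqref{eq:Tbound}, Lemma \ref{lem:T}(b) applies to $H'$. The estimate \eqref{eq:first} says that $\|H'(\cdot,0)\|_{H^{-1}(B)}\le C\eps^\alpha\|f\|$. Hence
\begin{equation}\label{eq:second}
|T(y,y';f,g)|\le C\eps^{\alpha^2}\|f\|\|g\|\qquad\text{for }f,g\in L^2(K),\ |y|,|y'|\le1.
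\end{equation}

\textit{Step 2: Large heights.} Let $\|f\|=\|g\|=1$ and $|y|,|y'|\le Y$. Using \eqref{eq:split}, define
\[
\psi(\zeta)=\zeta^{-4}\,T\Big(\frac{\zeta y}{2Y},\frac{\zeta y'}{2Y};f,g\Big),\qquad\re\zeta>\tfrac12 .
\]
Every argument occurring in \eqref{eq:split} has the form $\xi\zeta$ with $\xi\in[-1,1]$. We claim that $\dist(\xi\zeta,\Sigma)\ge d_K/(4|\zeta|)$. If $|\xi\zeta|\le d_K/2$, the distance is at least $d_K/2$. Otherwise it is at least $|\re(\xi\zeta)|\ge|\xi|/2\ge d_K/(4|\zeta|)$. This proves the claim, and so $\psi$ is holomorphic with $|\psi|\le C$.

By \eqref{eq:second}, $|\psi|\le C\eps^{\alpha^2}$ on $[1,2]$. By (P1), $|\psi|\le C\eps^{c}$ on the segment $1+i[-1,1]$. In the half-plane $\re\zeta>1$, the harmonic measure of this segment at the point $2Y$ is $\frac2\pi\arctan\frac1{2Y-1}\ge\frac1{4Y}$. As $\log|\psi|$ is subharmonic and bounded above, we get $|\psi(2Y)|\le C\eps^{c/(4Y)}$.
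\end{proof}

\subsection{Proof of Proposition \ref{prop:ucp}}

\begin{proof}
For $F,F'\in\mathcal X_Y$, with Hankel transforms taken in $y$, define
\begin{align*}
P_jF&=\int_0^\infty\one_\Omega R_j(\lambda)\hat F(\lambda)\,dm(\lambda),\\
Q(F,F')&=\int_0^\infty\big((R_1(\lambda)-R_2(\lambda))\hat F(\lambda),\hat F'(\lambda)\big)\,dm(\lambda)+c_s\sum_{j=1}^2(-1)^{j+1}(G_jP_jF,P_jF').
\end{align*}

\textit{Step 1: An a priori bound.} Since $m((0,Y])\le Y^4$, both $\sup_\lambda\|\hat F(\lambda)\|$ and $(\int\|\hat F\|^2dm)^{1/2}$ are at most $CY^4|F|_\infty$. We also have $\|R_j(\lambda)\|\le\lambda^{-2}$, and the integrals $\int_0^1\lambda^{-2}dm$ and $\int_1^\infty\lambda^{-4}dm$ are finite because $0<s<1$. Splitting all integrals at $\lambda=1$, we obtain
\begin{equation}\label{eq:Qbound}
|Q(F,F')|\le CY^8|F|_\infty|F'|_\infty .
\end{equation}

\textit{Step 2: Exterior sources.} By \eqref{eq:poisson}, \eqref{eq:T} and Fubini's theorem,
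\[
Q(F_1,F_2)=\iiiint T\big(\xi y,\xi'y';F_1(\cdot,y),F_2(\cdot,y')\big)\,d\nu(\xi)\,d\nu(\xi')\,dm(y)\,dm(y').
\]
Lemma \ref{lem:small} gives $|Q(F_1,F_2)|\le CY^{12}A^2\eps^{c/Y}$.

\textit{Step 3: An Alessandrini-type identity.} Let $S_j=F_j+E_j$. By \eqref{eq:hankel}, $\hat S_j=(L_j+\lambda^2)\hat U_j$ and
\[
P_jS_j=\one_\Omega\int_0^\infty\hat U_j\,dm=0\qquad(j=1,2).
\]
Thus both terms containing $G_j$ vanish in $Q(S_1,S_2)$. Moreover,
\[
\big((R_1-R_2)\hat S_1,\hat S_2\big)=(\hat U_1,\hat S_2)-(\hat S_1,\hat U_2)=\int_{\R^n}(a_2-a_1)\nabla\hat U_1\cdot\nabla\hat U_2\,dx .
\]
By the unitarity of the Hankel transform, $Q(S_1,S_2)=\iint(a_2-a_1)\nabla U_1\cdot\nabla U_2\,dx\,dm$. We now expand $Q(S_1,S_2)$ by bilinearity. Step 2 bounds $Q(F_1,F_2)$, and \eqref{eq:Qbound} bounds the three other terms.
\end{proof}

\section{Quantitative Runge approximation}\label{sec:runge}

We now construct the functions to which Proposition \ref{prop:ucp} will be applied.

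\begin{prop}\label{prop:runge}
There are a compact set $K\subset\Omega_e$ and constants $C_0,C_1\ge1$, $\mu_0\in(0,1]$ with the following property. Consider either of the two cases
\begin{enumerate}
\item[(I)] $a_1,a_2$ satisfy (H1), (H2), and $\mu=\mu_0$, $A=C_1$;
\item[(II)] $a_1,a_2$ satisfy (H1)--(H3), and $\mu\ge1$ is arbitrary, $A=e^{C_1\mu}$.
\end{enumerate}
Let the integer $N\ge1$ and the height $Y\ge1$ satisfy $\kappa:=C_0N/(\mu Y)\le\frac12$. Let $v_j$ solve $\nabla\cdot a_j\nabla v_j=0$ in $\Omega_1$, with $\|v_j\|_{H^1(\Omega_1)}\le1$. Then there are $U_j,F_j,E_j\in\mathcal X_{e^5Y}$, with $x$-factors in $D(L_j)$, $L^2(K)$ and $L^2(\R^n)$ respectively, such that
\[
(L_j+\cB)U_j=F_j+E_j,\qquad|F_j|_\infty\le2A,\qquad|E_j|_\infty\le A\mu^2\kappa^{2N},
\]
and such that, for some $b\ge1$,
\begin{equation}\label{eq:pairing}
\int_0^\infty\!\!\int_{\R^n}(a_1-a_2)\nabla U_1\cdot\nabla U_2\,dx\,dm=b\int_{\Omega_1}(a_1-a_2)\nabla v_1\cdot\nabla v_2\,dx .
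\end{equation}
Only $C_1$ in case (II) depends on $M$.
\end{prop}

\subsection{Extensions without low frequencies}

Fix $r_0$ with $\Omega_1\Subset B_{r_0}$, and put $\omega=B_{3r_0}\setminus\overline{B_{2r_0}}$. Let $L^D$ be the Dirichlet realization of $-\nabla\cdot a\nabla$ in $B_{3r_0}$. Let $\mathcal E_\mu$ be the span of its eigenfunctions with eigenvalue less than $\mu^2$. We first recall the spectral inequality of \cite{LR95,LZ98,JL99}, with the short proof that is available in our geometry.

\begin{lem}\label{lem:spectral}
Assume (H1)--(H3). For $\mu\ge1$ and $w\in\mathcal E_\mu$ we have $\|w\|_{L^2(B_{3r_0})}\le e^{C\mu}\|w\|_{L^2(\omega)}$.
\end{lem}

\begin{proof}
Let $\|w\|_{L^2(B_{3r_0})}=1$. The function $H=\cosh(y\sqrt{L^D})w$ is even in $y$ and solves $\partial_y^2H+\nabla\cdot a\nabla H=0$. For $|y|\le2$, the $L^2$ norm of $H(\cdot,y)$ is at most $e^{2\mu}$. Apply Lemma \ref{lem:prop} with $O=B_{3r_0}$, $K=\overline{B_{2r_0}}$ and a ball $B\Subset\omega$. This gives $\|w\|_{L^2(B_{2r_0})}\le Ce^{2\mu}\|w\|_{L^2(\omega)}^\alpha$. Since also $\|w\|_{L^2(\omega)}\le\|w\|_{L^2(\omega)}^\alpha$, we find $1\le Ce^{2\mu}\|w\|_{L^2(\omega)}^\alpha$.
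\end{proof}

\begin{lem}\label{lem:chain}
For suitable $K$, $C_1$ and $\mu_0$, the following holds in both cases (I) and (II). Let $\nabla\cdot a\nabla v=0$ in $\Omega_1$ and $\|v\|_{H^1(\Omega_1)}\le1$. Then there are $w_k\in D(L_a)$, $k\ge0$, such that $w_0=v$ near $\overline\Omega$ and, with $w_{-1}=0$,
\[
f_k:=L_aw_k+w_{k-1}\in L^2(K),\qquad\|w_k\|+\|f_k\|\le A\mu^{-2k}.
\]
\end{lem}

\begin{proof}
Choose $\chi_0\in C_c^\infty(\Omega_1)$ equal to one near $\overline\Omega$, and $\chi\in C_c^\infty(B_{2r_0})$ equal to one on $B_{r_0}$. Let $K=\supp\nabla\chi_0\cup\supp\nabla\chi$.

\textit{Step 1: Removing the low frequencies.} We construct $u_0=\chi_0v+g$, with $g\in L^2(\omega)$ extended by zero, such that $u_0\perp\mathcal E_\mu$.

In case (I), choose $\mu_0\le1$ so that $\mu_0^2/\theta$ is at most the first Dirichlet eigenvalue of $-\Delta$ in $B_{3r_0}$. Then $\mathcal E_{\mu_0}=\{0\}$, and we take $g=0$.

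In case (II), Lemma \ref{lem:spectral} shows that $w|_\omega\mapsto-(\chi_0v,w)$ is a well-defined functional on the subspace $\mathcal E_\mu|_\omega$ of $L^2(\omega)$, with norm at most $Ce^{C\mu}$. We let $g$ be its Riesz representative.

Thus $\|u_0\|\le C$ in case (I), and $\|u_0\|\le Ce^{C\mu}$ in case (II).

\textit{Step 2: Iteration.} For $k\ge1$ let $u_k=(-L^D)^{-k}u_0$. Since $u_0\perp\mathcal E_\mu$,
\[
\|u_k\|_{L^2(B_{3r_0})}\le\mu^{-2k}\|u_0\|,\qquad\|\nabla u_k\|_{L^2(B_{3r_0})}\le\theta^{-1/2}\mu^{1-2k}\|u_0\|.
\]
Put $w_k=\chi u_k$ for $k\ge0$. As $\chi g=0$, we have $w_0=\chi_0v$. Since $a=\Id$ near $K$, all $w_k$ lie in $D(L_a)$, and
\[
f_0=-2\nabla\chi_0\cdot\nabla v-v\Delta\chi_0,\qquad f_k=-2\nabla\chi\cdot\nabla u_k-u_k\Delta\chi\quad(k\ge1).
\]
These functions are supported in $K$, and the bounds follow for $C_1$ large enough.
\end{proof}

\subsection{Proof of the quantitative Runge approximation}

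\begin{proof}[Proof of Proposition \ref{prop:runge}]
\textit{Step 1: Cut-offs.} Fix a non-negative mollifier supported in $[-1,1]$, and rescale it to radius $1/(4N+4)$. Convolve $2N+2$ copies of it with $\one_{[3/2,7/2]}$ to obtain $\eta_1$, and with $\one_{[1/2,9/2]}$ to obtain $\eta_2$. Then $\eta_1$ is supported in $[1,4]$ and equals one on $[2,3]$, while $\eta_2$ is supported in $[0,5]$ and equals one on $[1,4]$. Placing each derivative on a different mollifier gives $|\eta_j^{(l)}|\le(CN)^l$ for $0\le l\le2N+2$.

Put $\phi_j(y)=\eta_j(\log(y/Y))$. With $\vartheta=y\partial_y$ we have $\cB=-y^{-2}\vartheta(\vartheta+2s)$ and, by induction,
\[
\cB^k=(-1)^ky^{-2k}\prod_{i=0}^{k-1}(\vartheta-2i)(\vartheta-2i+2s).
\]
Since $\supp\phi_j\subset[Y,e^5Y]$, there is an absolute constant $C_0\ge1$ with
\begin{equation}\label{eq:cutoff}
|\cB^k\phi_j|\le(C_0N/Y)^{2k}=(\kappa\mu)^{2k}\qquad\text{for }0\le k\le N+1.
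\end{equation}

\textit{Step 2: The approximate solutions.} Let $w_{j,k}$ and $f_{j,k}$ be given by Lemma \ref{lem:chain} for $a_j$ and $v_j$. Define
\[
U_j=\sum_{k=0}^Nw_{j,k}\,\cB^k\phi_j,\qquad F_j=\sum_{k=0}^Nf_{j,k}\,\cB^k\phi_j,\qquad E_j=w_{j,N}\,\cB^{N+1}\phi_j .
\]
Then $(L_j+\cB)U_j=F_j+E_j$. By \eqref{eq:cutoff}, $|F_j|_\infty\le A\sum_k\kappa^{2k}\le2A$ and $|E_j|_\infty\le A\mu^2\kappa^{2N}$.

\textit{Step 3: The pairing.} On $\supp\phi_1$ the function $\phi_2$ equals one and all its derivatives vanish. Hence $U_2(\cdot,y)=w_{2,0}$ there. For $k\ge1$ we have $\int\cB^k\phi_1\,dm=0$, by the symmetry of $\cB$ and $\cB1=0$. So $\int U_1\,dm=b\,w_{1,0}$ with $b=\int\phi_1\,dm\ge1$. Finally, $a_1-a_2$ is supported in $\overline\Omega$, and $w_{j,0}=v_j$ near this set. This proves \eqref{eq:pairing}.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{The transfer of stability}

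\begin{proof}[Proof of Theorems \ref{thm:holder} and \ref{thm:rough}]
Let $v_j$ solve $\nabla\cdot a_j\nabla v_j=0$ in $\Omega_1$ with boundary value $g_j$. Then $\|v_j\|_{H^1(\Omega_1)}\le C\|g_j\|_{H^{1/2}(\partial\Omega_1)}$, and Alessandrini's identity reads
\[
\langle(\Lambda_{1,\Omega_1}^{a_1}-\Lambda_{1,\Omega_1}^{a_2})g_1,g_2\rangle=\int_{\Omega_1}(a_1-a_2)\nabla v_1\cdot\nabla v_2\,dx=:I.
\]
It therefore suffices to bound $|I|$ when $\|v_j\|_{H^1(\Omega_1)}\le1$. We combine Proposition \ref{prop:runge} with Proposition \ref{prop:ucp}, used with $e^5Y$, $2A$ and $\eta=\mu^2\kappa^{2N}$. Whenever $\kappa=C_0N/(\mu Y)\le\frac12$, this gives
\begin{equation}\label{eq:master}
|I|\le CY^{12}A^2\big(\eps^{c/Y}+(1+\mu)^4\kappa^{2N}\big).
\end{equation}

\textit{Lipschitz coefficients.} In case (II), take $\mu=N$ and the fixed height $Y=C_0e^{C_1+1}$. Then $\kappa=e^{-C_1-1}$ and $A^2\kappa^{2N}=e^{-2N}$. With $c'=c/Y$, \eqref{eq:master} becomes
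\[
|I|\le C\big(e^{2C_1N}\eps^{c'}+e^{-N}\big)\qquad\text{for all }N\ge1.
\]
The choice $N=\lceil c'|\log\eps|/(2C_1+1)\rceil$ gives $|I|\le C\eps^{c'/(2C_1+1)}$. This proves Theorem \ref{thm:holder}.

\textit{Measurable coefficients.} In case (I), take $Y=eC_0N/\mu_0$, so that $\kappa=e^{-1}$. Then
\[
|I|\le CN^{12}\big(\eps^{c/N}+e^{-2N}\big)\qquad\text{for all }N\ge1.
\]
The choice $N=\lceil|\log\eps|^{1/2}\rceil$ proves Theorem \ref{thm:rough}.
\end{proof}

\begin{rmk*}
The proof uses only that $G_j$ is symmetric and bounded on $L^2(\R^n)$. Replacing the equation in $\Omega$ by $(L_j^s+q_j)u=0$, with unknown potentials $0\le q_j\in L^\infty(\Omega)$, changes only $G_j$ in \eqref{eq:schur} and preserves both properties. Theorems \ref{thm:holder} and \ref{thm:rough} therefore hold for this equation too, with constants independent of $q_1,q_2$.
\end{rmk*}

\subsection{Isotropic setting}

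\begin{proof}[Proof of Corollary \ref{cor:iso}]
Take $\Omega_1$ to be a ball. Under the stated bounds on $\gamma_j$, the local problem is logarithmically stable: there are $C,\sigma_0>0$ such that, if $\|\Lambda^{a_1}_{1,\Omega_1}-\Lambda^{a_2}_{1,\Omega_1}\|\le\delta\le\frac12$, then
\[
\|\gamma_1-\gamma_2\|_{L^\infty(\Omega_1)}\le C|\log\delta|^{-\sigma_0}.
\]
This is the main theorem of \cite{CGR13} for $n\ge3$, extending \cite{A88}, and of \cite{BFR07} for $n=2$. For $n\ge3$, Theorem \ref{thm:holder} gives the claim with $\sigma=\sigma_0$. For $n=2$, Theorem \ref{thm:rough} gives it with $\sigma=\sigma_0/2$. Here we may assume that $\eps$ is small, since $|\gamma_1-\gamma_2|\le\theta^{-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
\textit{Step 1: Compression of the data.} Let $a$ satisfy (H1) with $\theta=\frac12$, and (H2). We use Lemma \ref{lem:T}(a), (b) for the pair $(a,\Id)$. It shows that $D_a=\Lambda_s^a-\Lambda_s^{\Id}$ extends to a symmetric operator on $L^2(W)$ of norm at most $C$. It also shows that $D_ag$ is the restriction to $W\times\{0\}$ of a harmonic function on $\Omega_e\times\R$ whose local $L^2$ norms are at most $C\|g\|$.

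By the Cauchy estimates for harmonic functions, there is a radius $r_1>0$, independent of $a$ and $g$, with the following property. For each $x_0\in W$ and $k\ge1$, the Taylor polynomial of $D_ag$ at $x_0$ of degree less than $k$ approximates $D_ag$ within $Ce^{-k}\|g\|$ on $W\cap B_{r_1}(x_0)$. Partition $W$ into finitely many measurable sets of diameter less than $r_1$. Let $\Pi_k$ be the orthogonal projection onto the piecewise polynomials of degree less than $k$. Its rank is at most $Ck^n$, and $\|(1-\Pi_k)D_a\|\le Ce^{-k}$. By symmetry,
\[
\|D_a-\Pi_kD_a\Pi_k\|_{L^2(W)\to L^2(W)}\le Ce^{-k}.
\]
The operators $\Pi_kD_a\Pi_k$ lie in a ball of radius $C$ in a normed space of dimension at most $Ck^{2n}$. Hence the family of all $D_a$ is covered by $\exp(Ck^{2n+1})$ sets of diameter at most $Ce^{-k}$.

\textit{Step 2: Counting.} Fix $\varphi\in C_c^\infty(B_1)$ with $0\le\varphi\le1=\varphi(0)$, and let $r=C\delta^{1/\ell}$ with $C$ large. For small $\delta$, the set $\Omega$ contains $J\ge c\delta^{-n/\ell}$ disjoint balls $B_r(x_i)$. The $2^J$ functions
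\[
\gamma=1+\delta\sum_{i=1}^J\sigma_i\,\varphi\Big(\frac{\cdot-x_i}r\Big),\qquad\sigma_i\in\{0,1\},
\]
satisfy $\|\gamma-1\|_{C^\ell}\le\frac12$ and have mutual $L^\infty$ distance $\delta$. Let $k=\lfloor c\,\delta^{-n/(\ell(2n+1))}\rfloor$ with $c$ small, so that $2^J>\exp(Ck^{2n+1})$. Then two of these functions satisfy $\|D_{\gamma_1\Id}-D_{\gamma_2\Id}\|_{L^2(W)\to L^2(W)}\le Ce^{-k}$. This norm dominates the one in the statement.
\end{proof}

\subsection{Anisotropic setting}

For Theorem \ref{thm:aniso} we recover the resolvent for $\lambda\sim|\log\eps|$ and read off the distance from its decay.

\begin{lem}\label{lem:resolvent}
Assume (H1), (H2) and \eqref{eq:eps}, and let $K\subset\Omega_e$ be compact. For $\lambda\ge1$, $Y\ge4$ and $f,g\in L^2(K)$,
\[
\big|\big((R_1(\lambda)-R_2(\lambda))f,g\big)\big|\le C\big(Y^5\eps^{c/Y}+e^{-\lambda Y/8}\big)\|f\|\|g\|.
\]
\end{lem}

\begin{proof}
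Let $\|f\|=\|g\|=1$ and $\psi(y)=T(y,Y;f,g)$. By Lemma \ref{lem:T}(c), $\psi(y)=\frac12Z(y-Y)+S(y)$, where $S$ is holomorphic and bounded by $C$ in $\re y\ge1$. Let $\Gamma$ run from $\frac Y2+i\infty$ down to $\frac Y2$, along the real axis to $\frac{3Y}2$, and up to $\frac{3Y}2+i\infty$. By Cauchy's theorem, $\int_\Gamma e^{i\lambda y}S(y)\,dy=0$. For $t\ge d_K$, we deform the vertical rays onto the real axis and apply Fourier inversion to \eqref{eq:p}. This gives
\[
\int_\Gamma e^{i\lambda(y-Y)}p(t,y-Y)\,dy=\int_\R e^{i\lambda y}p(t,y)\,dy=\pi\lambda^{2s}e^{-\lambda t}.
\]
By \eqref{eq:wave}, \eqref{eq:speed} and \eqref{eq:laplace}, it follows that
\begin{equation}\label{eq:contour}
\int_\Gamma e^{i\lambda(y-Y)}\psi(y)\,dy=\frac\pi2\lambda^{2s+1}\big((R_1(\lambda)-R_2(\lambda))f,g\big).
\end{equation}

Lemma \ref{lem:small} gives $|\psi|\le CY^4\eps^{c/Y}$ on $[0,2Y]$. On the discs of radius $\frac Y4$ about $\frac Y2$ and $\frac{3Y}2$, the function $\psi$ is holomorphic and bounded by $C$. By (P1) and scaling, the bound $CY^4\eps^{c/Y}$ thus holds, with a smaller $c$, on the part of $\Gamma$ where $\im y\le\frac Y8$. On the rest of $\Gamma$ we use $|\psi|\le C$ and $|e^{i\lambda y}|=e^{-\lambda\im y}$. Inserting these bounds into \eqref{eq:contour} proves the lemma.
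\end{proof}

\begin{lem}\label{lem:distance}
Let $a$ be smooth and satisfy (H1), (H2) and $\|a\|_{C^2(\R^n)}\le M$. Let $d$ be the distance function of $a^{-1}$. For $x,z\in\partial\cM$ and $\lambda\ge C$, put $r=\lambda^{-1/2}$, $f=\one_{B_r(z)}$ and $g=\one_{B_r(x)}$. Then
\[
e^{-\lambda d(x,z)-C\sqrt\lambda}\le(R_a(\lambda)f,g)\le e^{-\lambda d(x,z)+C\sqrt\lambda}.
\]
\end{lem}

\begin{proof}
For large $\lambda$, the balls $B_{2r}(x)$ and $B_{2r}(z)$ lie in $\Omega_e$, so the distance to their centres is Euclidean in them. Write $u=R_a(\lambda)f$ and $d_z=d(\cdot,z)$. We have $a\nabla d_z\cdot\nabla d_z=1$ almost everywhere, and $d(x,z)\le C$.

\textit{Step 1: Upper bound.} Let $\rho=\min\{d_z,d(x,z)\}$ and $\tau=\lambda-1$. Testing the equation for $u$ with $e^{2\tau\rho}u$ gives $(\lambda^2-\tau^2)\|e^{\tau\rho}u\|\le\|e^{\tau\rho}f\|$. Hence
\[
(u,g)\le\|e^{\tau\rho}f\|\,\|e^{-\tau\rho}g\|\le e^{2\tau r-\tau d(x,z)}\|f\|\|g\|,
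\]
which implies the upper bound.

\textit{Step 2: Lower bound.} The Ricci curvature of $a^{-1}$ is bounded, and $\nabla\cdot a\nabla$ differs from the Laplace--Beltrami operator by a bounded vector field. The Laplacian comparison theorem \cite[Chapter I]{SY94} therefore gives $\nabla\cdot a\nabla d_z\le C(1+1/d_z)$ on $\R^n\setminus\{z\}$, in the sense of distributions.

Now let $\rho=d_z$ outside $B_r(z)$ and $\rho=(d_z^2+r^2)/(2r)$ inside. This function is $C^{1,1}$ on $B_{2r}(z)$, and $\nabla\cdot a\nabla\rho\le C_2/r$ on $\R^n$ for some constant $C_2$. Put $\tau=\lambda+C_2/r$ and $w=e^{-\tau\rho}\in H^1(\R^n)$. Since $\lambda^2+\tau C_2/r\le\tau^2$, we obtain in the weak sense
\[
(-\nabla\cdot a\nabla+\lambda^2)w\le\tau^2(1-a\nabla\rho\cdot\nabla\rho)\,w\le\tau^2f .
\]
By the weak maximum principle, $u\ge\tau^{-2}w$. On $B_r(x)$ we have $\rho\le d(x,z)+r$. Thus $(u,g)\ge\tau^{-2}|B_r|e^{-\tau(d(x,z)+r)}$, which implies the lower bound.
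\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:aniso}]
We may assume that $\eps$ is small. Let $K\subset\Omega_e$ be a compact neighbourhood of $\partial\cM$. Let $D=\theta^{-1/2}\operatorname{diam}\cM$, which bounds $d_1$ and $d_2$ on $\cM\times\cM$. In Lemma \ref{lem:resolvent}, fix $Y=8(D+1)$ and define $\lambda$ by $\eps^{c/Y}=e^{-(D+1)\lambda}$. Then $\lambda$ is a constant multiple of $|\log\eps|$. For $f,g$ as in Lemma \ref{lem:distance}, we get
\[
|((R_1(\lambda)-R_2(\lambda))f,g)|\le Ce^{-(D+1)\lambda}\le e^{-\lambda d_2(x,z)}.
\]
Lemma \ref{lem:distance} now gives $e^{-\lambda d_1(x,z)-C\sqrt\lambda}\le2e^{-\lambda d_2(x,z)+C\sqrt\lambda}$, that is, $d_2(x,z)-d_1(x,z)\le C\lambda^{-1/2}$. Exchanging the indices proves (i).

The nearest point projection onto $\cM$ does not increase the length of curves, because the metrics are Euclidean outside $\Omega$. So $d_j$ restricted to $\partial\cM\times\partial\cM$ is the boundary distance function of $(\cM,a_j^{-1})$. We apply the following result of Stefanov and Uhlmann \cite{SU05} (Theorem 5 of the arXiv version), with the Euclidean metric as the simple real analytic reference metric. For every $\beta<1$ there are $k$ and $\delta_0$ such that any two metrics $\mathsf g_1,\mathsf g_2$ on $\cM$ with $\|\mathsf g_j-\Id\|_{C^k(\cM)}\le\delta_0$ and boundary distance functions $d_1,d_2$ satisfy
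\[
\|\mathsf g_2-\Psi_*\mathsf g_1\|_{C^2(\cM)}\le C\|d_1-d_2\|_{C(\partial\cM\times\partial\cM)}^\beta
\]
for some diffeomorphism $\Psi$ fixing $\partial\cM$. Taking $\beta=2\sigma$ and using (i) proves (ii).
\end{proof}

\appendix
\section{Proof of Lemma \ref{lem:prop}}

Choose a connected open set $O'\Subset O$ containing $K\cup\overline B$, and let $K'=\overline{O'}$. Normalize $\|H\|_{L^2(K'\times(-2,2))}=1$. Put $h=H(\cdot,0)$ and $\delta=\|h\|_{H^{-1}(B)}$, and let $x_0$ be the centre of $B$.

Since $H$ is harmonic in $B\times(-2,2)$, each derivative of $h$ is bounded by a constant on the concentric ball $\frac12B$. Interpolation between $H^{-1}$ and $H^{2n+1}$ gives $|h|\le C\delta^{1/2}$ on $\frac14B$. Moreover, $h$ extends holomorphically to a polydisc of fixed small radius about $x_0$, and is bounded by $C$ there. Applying (P1) in one variable after another, we obtain $|h|\le C\delta^{\alpha_1}$ on the polydisc of half that radius, for some $\alpha_1>0$. The Cauchy estimates then give $|\Delta^kh|\le C^{2k+1}(2k)!\,\delta^{\alpha_1}$ on a fixed real neighbourhood of $x_0$. As $H$ is harmonic and even in $y$,
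\[
H(x,y)=\sum_{k\ge0}\frac{y^{2k}}{(2k)!}(-\Delta)^kh(x)
\]
near $(x_0,0)$. Thus $|H|\le C\delta^{\alpha_1}$ on a fixed ball about $(x_0,0)$.

By (P2) in $O'\times(-2,2)$, the $L^2$ norm of $H$ on a fixed neighbourhood of $K\times[-1,1]$ is at most $C\delta^\alpha$. Caccioppoli's inequality gives the same bound for $\partial_yH$ on a smaller neighbourhood. The Sobolev embedding in the variable $y$ concludes the proof.\qed

\end{document}
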